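\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Adjacency eigenvalues of tournaments with few cycles of a given length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: How few directed $\ell$-cycles can a large tournament have if its density $d$ of cyclic triangles is given? Ma and Tang [Minimizing cycles in tournaments and normalized $q$-norms, Combin. Theory 2 (2022)] proposed two conjectures, one for $\ell\equiv2\pmod4$ and one for the other lengths. We disprove the conjecture for $\ell\equiv 2\pmod 4$: it fails for all these lengths simultaneously, on infinitely many intervals of densities. We also find the true minimum to first order as $d\to1/8$. For $\ell\not\equiv2\pmod4$ the conjecture was known for $d\geqslant 1/8-1/(10\ell^2)$. We prove it for all $d\geqslant1/32$, and for every fixed $d$ once $\ell$ is large. The lower bounds come from comparing power sums of eigenvalues by weak majorization.

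\vspace{2mm}
\noindent{\it Keywords:} Tournament; Directed cycle; Eigenvalue; Majorization

\section{Introduction}
We first recall the problem and what is known about it, and then state the results.

\subsection{Background and definitions}
All cycles in this paper are directed. For a tournament $H$ of order $n$, let $t(C_\ell,H)$ be the number of closed walks of length $\ell$ in $H$ divided by $n^\ell$. It is classical that $t(C_3,H)\leqslant1/8$, with asymptotic equality exactly for almost regular tournaments. For $d\in(0,1/8]$, let $F_\ell(d)$ be the least possible limit of $t(C_\ell,H_n)$ over sequences of tournaments of growing order with $t(C_3,H_n)\to d$.

Each $d\in(0,1/8]$ determines a unique $z\in(0,1]$ by
\begin{equation}\label{eq:param}
8d=mz^3+w^3,\qquad\text{where } m=\lfloor 1/z\rfloor \text{ and } w=1-mz .
\end{equation}
Put $g_\ell(d)=2^{-\ell}(mz^\ell+w^\ell)$. Split $n$ vertices into $m$ parts of size about $zn$ and one of size about $wn$. Order the parts, direct all arcs between them forwards, and orient each part at random. This \emph{random blow-up} shows that $F_\ell(d)\leqslant g_\ell(d)$.

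Linial and Morgenstern \cite{LM} conjectured that $F_4=g_4$, a tournament analogue of the Erd\H{o}s--Rademacher problem, and asked about longer cycles. Chan, Grzesik, Kr\'al' and Noel \cite{CGKN} introduced a spectral method and proved that $F_4(d)=g_4(d)$ for $d\geqslant1/72$. Ma and Tang \cite{MT} took up general $\ell$.

\begin{conj}[\cite{MT}]\label{conj1}
If $\ell\geqslant4$ and $\ell\not\equiv2\pmod4$, then $F_\ell(d)=g_\ell(d)$ for all $d$.
\end{conj}

\begin{thm}[\cite{MT}]\label{thmMT}
Conjecture \ref{conj1} holds for $d\geqslant\frac18-\frac1{10\ell^2}$.
\end{thm}

For $\ell\equiv2\pmod4$ one can do better than the random blow-up. The \emph{carousel} of odd order $k$ has vertex set $\mathbb Z_k$ and arcs from $i$ to $i+1,\ldots,i+(k-1)/2$. For even $\ell$, write
$$
\beta_j=\frac{2}{(2j-1)\pi},\qquad c_\ell=2\sum_{j\geqslant1}\beta_j^\ell .
$$
For example, $c_6=2/15$. If $\ell\equiv2\pmod 4$, a large carousel has $t(C_\ell)\to2^{-\ell}(1-c_\ell)$. Placing a carousel in each part of the blow-up therefore gives $F_\ell(d)\leqslant(1-c_\ell)g_\ell(d)$. In our notation, the second conjecture of Ma and Tang reads as follows.

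\begin{conj}[\cite{MT}]\label{conj2}
If $\ell\geqslant6$ and $\ell\equiv2\pmod4$, then $F_\ell(d)=(1-c_\ell)g_\ell(d)$ for all $d$.
\end{conj}

They note that even $F_6(1/8)$, which concerns the $6$-cycles in regular tournaments studied by Savchenko \cite{Sav}, was unknown. The opposite problem of maximizing $t(C_\ell,H)$ was solved by Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} for $4\nmid\ell$ and for $\ell=8$, and recently by Fang and Huang \cite{FH} for all $\ell$ divisible by $4$.

Our method comes from graphs without short odd cycles. Lin, Ning and Wu \cite{LNW}, and then Li, Sun and Yu \cite{LSY}, play a known trace of an odd power of the adjacency matrix against a weak majorization between two vectors of eigenvalues. The equality case then determines the spectrum, and the spectrum determines the graph. We apply this scheme to the real parts of the eigenvalues of a tournament. The use of real parts and of the Perron root in this problem is due to \cite{CGKN}, and the use of $\Tr A^2\geqslant0$ to bound imaginary parts is taken from \cite{MT}.

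\subsection{Main results}
Throughout, $z,m,w$ are given by \eqref{eq:param}. The first result disproves Conjecture \ref{conj2} for every admissible length.

\begin{thm}\label{thmA}
There is an absolute constant $\varepsilon_0>0$ such that if $0<w<\varepsilon_0z$, then
$$
F_\ell(d)<(1-c_\ell)g_\ell(d)\qquad\text{for every }\ell\geqslant6\text{ with }\ell\equiv2\pmod4 .
$$
\end{thm}

Thus the conjecture fails on an interval immediately to the left of each density $1/(8m^2)$.

The second result replaces the shrinking range in Theorem \ref{thmMT} by a fixed one. It also gives the correct behaviour near $d=1/8$ when $\ell\equiv2\pmod4$.

\begin{thm}\label{thmB}
Let $\ell\geqslant5$ and $1/32\leqslant d\leqslant1/8$.
\begin{itemize}
\item[{\rm(i)}] If $\ell\not\equiv2\pmod4$, then $F_\ell(d)=g_\ell(d)$.
\item[{\rm(ii)}] If $\ell\equiv2\pmod4$, then $F_\ell(d)\geqslant g_\ell(d)-2^{-\ell}c_\ell$, with equality at $d=1/8$. Moreover,
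$$
2^\ell F_\ell(d)=1-c_\ell-\ell w+O_\ell(w^{3/2})\qquad\text{as }d\to1/8 .
$$
\end{itemize}
\end{thm}

Conjecture \ref{conj2} would give $\ell(1-c_\ell)w$ in place of $\ell w$. The last result confirms Conjecture \ref{conj1} at every density for long cycles.

\begin{thm}\label{thmC}
For every $d\in(0,1/8]$ there is $\ell_0$ such that $F_\ell(d)=g_\ell(d)$ for all $\ell\geqslant\ell_0$ with $\ell\not\equiv2\pmod4$.
\end{thm}

Section 2 collects the tools. Theorems \ref{thmA} and \ref{thmB} are proved in Section 3, and Theorem \ref{thmC} in Section 4. Section 5 describes what is left undecided.

\section{Preliminaries}
For a measurable set $V\subseteq[0,1]$, let $|V|$ be its measure. A \emph{kernel} on $V$ is a measurable function $T:V^2\to[0,2]$ with $T(x,y)+T(y,x)=2$; that is, twice a tournament limit. We write $T=J+B$, where $J\equiv1$ and $B$ is skew-symmetric with $|B|\leqslant1$. We regard all three as integral operators on $L^2(V)$. The restriction of $T$ to $U^2$ is denoted by $T[U]$. For $k\geqslant2$, put
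$$
p_k(T)=\Tr T^k=\int_{V^k}T(x_1,x_2)T(x_2,x_3)\cdots T(x_k,x_1).
$$
By the theory of tournament limits (see \cite[Section 2.2]{CGKN}),
$$
2^\ell F_\ell(d)=\min\{p_\ell(T): T\text{ is a kernel on }[0,1],\ p_3(T)=8d\}.
$$
Scaling the measure by $\mu$ multiplies $p_k$ by $\mu^k$. If kernels are placed in a row, with $T=2$ from earlier ones to later ones, then their values of $p_k$ add.

\begin{defi}
Let $f,g$ be bounded, integrable, nonnegative and non-increasing on $[0,\infty)$. We write $f\prec_w g$ if $\int_0^tf\leqslant\int_0^tg$ for all $t$. Sequences are treated as step functions.
\end{defi}

The next lemma is the majorization tool of \cite{LNW,LSY}, in the form that we need.

\begin{lem}\label{lem:maj}
If $f\prec_wg$, then $\int hf\leqslant\int hg$ for every bounded, nonnegative, non-increasing $h$. If $p>1$, then $\int f^p\leqslant\int g^p$, with equality only if $f=g$ almost everywhere.
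\end{lem}
\begin{proof}
The function $h$ is a mixture of indicators of intervals starting at $0$, which gives the first statement. For the second, take $h=f^{p-1}$ and use $g^p-f^p\geqslant pf^{p-1}(g-f)$, which is strict wherever $f\ne g$.
\end{proof}

Eigenvalues are always nonzero and counted with algebraic multiplicity. The non-real ones come in conjugate pairs. The following facts are standard for Hilbert--Schmidt operators \cite{Sim} and positive operators \cite{Sch}; compare \cite{CGKN}.

\begin{lem}\label{lem:basic}
Let $T$ be a kernel on $V$ with eigenvalues $\alpha_j=a_j+ib_j$.
\begin{itemize}
\item[{\rm(i)}] We have $p_k(T)=\sum\alpha_j^k$ for $k\geqslant2$, and $\sum|\alpha_j|^2\leqslant4$. The spectral radius $\rho(T)$, if positive, is an eigenvalue.
\item[{\rm(ii)}] There are orthonormal $e_j$ with $\langle Te_j,e_j\rangle=\alpha_j$. Hence $a_j=|\langle e_j,1\rangle|^2\geqslant0$ and $ib_j=\langle Be_j,e_j\rangle$. By Bessel's inequality, $\sum a_j\leqslant|V|$.
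\end{itemize}
\end{lem}

A kernel on $V$ is \emph{irreducible} if there is no $U$ with $0<|U|<|V|$ such that $T=0$ almost everywhere on $(V\setminus U)\times U$.

\begin{lem}[\cite{Tho}, {\cite[Chapter V]{Sch}}]\label{lem:PF}
\leavevmode
\begin{itemize}
\item[{\rm(i)}] Every kernel $T$ has at most countably many disjoint \emph{components} $A$ of positive measure, with each $T[A]$ irreducible and $p_k(T)=\sum_Ap_k(T[A])$ for $k\geqslant3$. They are linearly ordered, with $T=2$ almost everywhere from earlier to later ones. In particular, the eigenvalues of $T$ are those of its components.
\item[{\rm(ii)}] If $T$ is irreducible, then $\rho(T)>0$ is a simple eigenvalue, with left and right eigenfunctions that are positive almost everywhere. The eigenvalues of modulus $\rho(T)$ are $\rho(T)$ times a finite group of roots of unity.
\end{itemize}
\end{lem}

Since real parts are nonnegative, the group in (ii) is trivial. So $\rho(T)$ is \emph{dominant}: it is simple and all other eigenvalues have smaller modulus.

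\begin{lem}[\cite{DJ,Kato}]\label{lem:cont}
\leavevmode
\begin{itemize}
\item[{\rm(i)}] Every sequence of kernels on $[0,1]$ has a subsequence which, after measure-preserving relabellings, converges to a kernel in cut norm. It then also converges in operator norm, and $p_3$ converges.
\item[{\rm(ii)}] Let $S_n\to S$ be real compact operators converging in norm. Outside any circle centred at $0$ that avoids the spectrum of $S$, the eigenvalues of $S_n$ converge to those of $S$. Suppose that $S$ has a dominant eigenvalue $\rho>0$, with spectral projection $\phi\otimes\psi$. Then for large $n$ the operator $S_n$ has a dominant eigenvalue $\rho_n\to\rho$, and
$$
\|\rho_n^{-s}S_n^s-\phi_n\otimes\psi_n\|\leqslant C\vartheta^s\qquad(s\geqslant1).
$$
Here $\phi_n\to\phi$ and $\psi_n\to\psi$ are right and left eigenfunctions, and $C$ and $\vartheta<1$ do not depend on $n$ or $s$.
\end{itemize}
\end{lem}

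Finally, we estimate the effect of replacing an eigenvalue by its real part. For odd $\ell$, inequality \eqref{eq:c1} appears in \cite{GKLV}. Let $\chi_\ell=1$ if $\ell\equiv2\pmod4$, and $\chi_\ell=0$ otherwise.

\begin{lem}\label{lem:complex}
Let $\ell\geqslant5$ and $\alpha=a+ib$ with $a\geqslant0$. Then
\begin{align}
-\re\alpha^\ell&\leqslant \ell a|\alpha|^{\ell-1}+\chi_\ell b^\ell,\label{eq:c1}\\
a^\ell-\re\alpha^\ell&\leqslant\max\Big\{\tbinom\ell2(2a)^{\ell-3},\ \tfrac32\ell|\alpha|^{\ell-3}\Big\}\,ab^2+\chi_\ell b^\ell.\label{eq:c2}
\end{align}
\end{lem}
\begin{proof}
We have $|\alpha^\ell-(ib)^\ell|\leqslant\ell a|\alpha|^{\ell-1}$ and $-\re(ib)^\ell\leqslant\chi_\ell b^\ell$. This gives \eqref{eq:c1}.

If $|\alpha|\geqslant2a$, then $|\alpha|^2\leqslant\frac43b^2$ and $a^\ell\leqslant a|\alpha|^{\ell-1}/16$. So \eqref{eq:c2} follows from \eqref{eq:c1}, because $\frac43(\ell+\frac1{16})\leqslant\frac32\ell$.

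If $|\alpha|\leqslant2a$, then $b^2\leqslant3a^2$. The function $f(t)=\re(a+itb)^\ell$ has $f'(0)=0$, and on $[0,1]$ it satisfies $|f''(t)|\leqslant\ell(\ell-1)b^2(2a)^{\ell-4}a^2(1+3t^2)$. Since $\int_0^1(1-t)(1+3t^2)\,dt=\frac34$, Taylor's formula gives $f(0)-f(1)\leqslant\frac34\binom\ell2(2a)^{\ell-3}ab^2$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}
We start with the counterexample. It has the same real eigenvalues as the conjectured optimum, but a larger imaginary one.

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
It is enough to treat $m=1$. For general $m$, keep $m-1$ of the carousels of size $z$, and replace the remaining two parts by the kernel below, scaled to measure $z+w$. So assume $z+w=1$ and put $\delta=zw$. All $o(\cdot)$ and $O(\cdot)$ terms in this proof refer to $\delta\to0$ and are independent of $\ell$.

Let $k$ be the largest odd integer with $\gamma:=2k\sqrt\delta\leqslant1$. Then $k^{-2}=(4+o(1))\delta$. Let $M$ be the skew-symmetric $\pm1$ matrix of the carousel of order $k$. Split $[0,1]$ into $2k$ equal classes $(r,\pm)$ with $r\in\mathbb Z_k$, and define
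$$
T=\begin{cases}
1+M_{rr'}&\text{from }(r,\cdot)\text{ to }(r',\cdot),\ r\ne r',\\
1\pm\gamma&\text{from }(r,\pm)\text{ to }(r,\mp),\\
1&\text{inside each class.}
\end{cases}
$$
Let $f$ be an eigenvector of the matrix $\big((1+M_{rr'})/k\big)$ with eigenvalue $\nu$. Let $f_0$ and $f_1$ be the functions equal to $f(r)$ and $\pm f(r)$, respectively, on the class $(r,\pm)$. Then
$$
Tf_0=\nu f_0+\sqrt\delta f_1,\qquad Tf_1=-\sqrt\delta f_0 .
$$
So each $\nu$ contributes the two roots of $\alpha^2-\nu\alpha+\delta=0$, and these are all the eigenvalues of $T$. The matrix is circulant, and its eigenvalues are $1$ and $\pm i\lambda_j$, where
$$
\lambda_j=\frac1k\cot\frac{(2j-1)\pi}{2k}\qquad(1\leqslant j\leqslant(k-1)/2).
$$
The value $\nu=1$ gives the roots $z$ and $w$. All other roots are purely imaginary, and they include $\pm i\mu_j$ with $\mu_j=\frac12\big(\lambda_j+\sqrt{\lambda_j^2+4\delta}\big)$. Put $\mu_j=0$ for $j>(k-1)/2$. For $\ell\equiv2\pmod4$ we get
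$$
p_3(T)=z^3+w^3,\qquad p_\ell(T)\leqslant z^\ell+w^\ell-2\sum_j\mu_j^\ell .
$$
It therefore suffices to show that
\begin{equation}\label{eq:goal}
\sum_j\big(\mu_j^\ell-(\beta_jz)^\ell\big)>w^\ell\sum_j\beta_j^\ell .
\end{equation}

For $j=1$, we have $\lambda_1=\beta_1\big(1-\frac{\pi^2}{3}\delta+o(\delta)\big)$ and $\mu_1=\lambda_1+\delta/\lambda_1+O(\delta^2)$, while $z=1-\delta+O(\delta^2)$. Hence
$$
\frac{\mu_1}{\beta_1z}=1+\Big(1-\frac{\pi^2}{12}+o(1)\Big)\delta .
$$
For $j\geqslant2$, we use $x\cot x\geqslant1-4x^2/\pi^2$ on $(0,\pi/2]$, which holds because $(1-x\cot x)/x^2$ is increasing. It gives
$$
\frac{\mu_j}{\beta_jz}\geqslant1-\frac{(2j-1)^2}{k^2},
$$
and this is trivially true when $\mu_j=0$. Apply $t^\ell-1\geqslant\ell(t-1)$, valid for $t\geqslant0$, to each of these ratios. As $\ell\geqslant6$, the left side of \eqref{eq:goal} is at least
$$
\ell(\beta_1z)^\ell\Big(1-\frac{\pi^2}{12}-4\sum_{j\geqslant2}(2j-1)^{-4}+o(1)\Big)\delta .
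$$
Here $1-\pi^2/12>0.17$ and $4(\pi^4/96-1)<0.06$. The right side of \eqref{eq:goal} is at most $2(\beta_1z)^\ell(w/z)^6=(\beta_1z)^\ell\,O(\delta^6)$. Thus \eqref{eq:goal} holds for all $\ell$ once $\delta$ is below an absolute constant.
\end{proof}

\begin{remark}
The case $k=3$, $\delta=1/36$ is already a counterexample. Take three equal parts joined cyclically. Split each part into two halves, direct all arcs from the first half to the second, and orient each half at random. The eigenvalues are $(3\pm2\sqrt2)/6$ and $\pm i(2\pm\sqrt3)/6$. So $d=11/96$ and $t(C_6)\to33798/12^6$, whereas Conjecture \ref{conj2} predicts a minimum of $\frac{13}{15}\cdot39202/12^6>33975/12^6$.
\end{remark}

For Theorem \ref{thmB}(ii) we need a bound on the skew part. For $4\mid\ell$ it follows from the theorem of Fang and Huang \cite{FH}, and their work may well cover the other even $\ell$ too. We claim no priority for it, or for its consequence at $d=1/8$, and include a short proof by majorization.

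\begin{lem}\label{lem:schatten}
If $T=J+B$ is a kernel on $[0,1]$ and $\ell\geqslant2$ is even, then $\Tr(B^*B)^{\ell/2}\leqslant c_\ell$.
\end{lem}
\begin{proof}
Let $f,g$ be real functions with $|f|=1_P$ and $|g|=1_E$, and put $I=E\cap P$. By skew-symmetry, the square $I^2$ contributes at most
$$
\frac12\int_{I^2}|g(x)f(y)-g(y)f(x)|=\frac12\int_{I^2}|(fg)(x)-(fg)(y)|\leqslant\frac12|I|^2
$$
to $\langle g,Bf\rangle$. Since $|I|\geqslant|E|+|P|-1$, it follows that
$$
\langle g,Bf\rangle\leqslant|E||P|-\tfrac12|I|^2\leqslant\int_0^{|P|}\min\{|E|,1-s\}\,ds .
$$
Now let $f$ be any bounded real function, and let $f^*$ be the non-increasing rearrangement of $|f|$. Integrating the last bound over the level sets of $|f|$ gives
$$
\int_E|Bf|\leqslant\int_0^1\min\{|E|,1-s\}f^*(s)\,ds .
$$
Put $K\varphi(y)=\int_0^{1-y}\varphi$. If $f^*\prec_w\varphi$, then by Lemma \ref{lem:maj} the right side is at most $\int_0^{|E|}K\varphi$. Hence $(Bf)^*\prec_wK\varphi$. By induction, $|f|\leqslant1$ implies $(B^rf)^*\prec_wK^r1$, and so $\|B^rf\|_2\leqslant\|K^r1\|_2$.

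The orthonormal basis $\sqrt2\cos(y/\beta_j)$ of $L^2[0,1]$ consists of eigenfunctions of $K$ with eigenvalues $\pm\beta_j$. The coefficients of $1$ in this basis are $\pm\sqrt2\beta_j$. Therefore $\|K^r1\|_2^2=c_{2r+2}$. For $\ell=2r+2$ we conclude that $\Tr(B^*B)^{\ell/2}=\int\|B^rB(\cdot,y)\|_2^2\,dy\leqslant c_\ell$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Here $z\geqslant1/2$ and $2^\ell g_\ell(d)=z^\ell+(1-z)^\ell$. Let $T$ be a kernel on $[0,1]$ with $p_3(T)=z^3+(1-z)^3$, and let $\rho=\rho(T)$. We first prove that
\begin{equation}\label{eq:B}
p_\ell(T)\geqslant z^\ell+(1-z)^\ell-\chi_\ell c_\ell .
\end{equation}

If $\rho<z$, then the real parts of the eigenvalues are weakly majorized by $(z,1-z)$ and differ from it. Since $\re\alpha^3\leqslant(\re\alpha)^3$ for every eigenvalue, Lemma \ref{lem:maj} would give $p_3(T)<z^3+(1-z)^3$. So $\rho\geqslant z$.

Put $u=1-\rho\leqslant1/2$ and $x=(2\rho-1)^2\in[0,1]$. Let $\alpha_j=a_j+ib_j$ be the eigenvalues that remain after one copy of $\rho$ is removed, so that $\sum a_j\leqslant u$. Define
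$$
\Phi_\ell(x)=\sum_{j\geqslant1}\binom\ell{2j}x^{j-1},\qquad \kappa=\frac{2^{3-\ell}}3\Phi_\ell(x).
$$

\begin{claim}\label{cl1}
We have $\Phi_\ell(x)\geqslant\max\big\{\binom\ell2,\ \frac32\ell(1+x)^{(\ell-3)/2}\big\}$.
\end{claim}
\begin{proof}[\bf Proof of Claim \ref{cl1}]
The first bound is clear. The second holds for $\Phi_5=10+5x$ and for $\Phi_6=15+15x+x^2$, as $x\leqslant1$. Next, $\binom{\ell+2}{2j}=\binom\ell{2j}+2\binom\ell{2j-1}+\binom\ell{2j-2}$ and $\binom\ell{2j-1}\geqslant\frac2\ell\binom\ell{2j}$. Hence
$$
\Phi_{\ell+2}\geqslant(1+x+4/\ell)\Phi_\ell\geqslant(1+x)(1+2/\ell)\Phi_\ell ,
$$
and the claim follows by induction.
\end{proof}

We have $\rho^\ell+u^\ell=2^{1-\ell}(1+x\Phi_\ell(x))$ and $\rho^3+u^3=(1+3x)/4$. The same identities hold for $z$ and $1-z$, with $(2z-1)^2\leqslant x$ in place of $x$. As $\Phi_\ell$ is increasing,
\begin{equation}\label{eq:gain}
\rho^\ell+u^\ell-z^\ell-(1-z)^\ell\geqslant\kappa\big(\rho^3+u^3-p_3(T)\big)=\kappa\Big(u^3-\sum a_j^3\Big)+3\kappa\sum a_jb_j^2 .
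\end{equation}

For $0\leqslant a\leqslant u$ we have $u^{\ell-1}-a^{\ell-1}\leqslant\frac{\ell-1}2u^{\ell-3}(u^2-a^2)$, and $\frac{\ell-1}2u^{\ell-3}\leqslant\kappa$ by Claim \ref{cl1}. Use this with weight $a_j$ at $a=a_j$, and with weight $u-\sum a_j$ at $a=0$. We obtain
\begin{equation}\label{eq:loss1}
u^\ell-\sum a_j^\ell\leqslant\kappa\Big(u^3-\sum a_j^3\Big).
\end{equation}

Let $\alpha=a+ib$ be a non-real eigenvalue. Its conjugate is also an eigenvalue, so $2a\leqslant u\leqslant1/2$. From $p_2(T)\geqslant0$ we get $2b^2\leqslant\rho^2+2a^2+(u-2a)^2$. Hence
$$
2|\alpha|^2\leqslant\rho^2+(2a)^2+(u-2a)^2\leqslant\rho^2+u^2=(1+x)/2 .
$$
By Claim \ref{cl1}, the maximum in \eqref{eq:c2} is therefore at most $3\kappa$. For even $\ell$, Lemma \ref{lem:basic}(ii), Jensen's inequality and Lemma \ref{lem:schatten} give $\sum b_j^\ell\leqslant\Tr(B^*B)^{\ell/2}\leqslant c_\ell$. Consequently
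\begin{equation}\label{eq:loss2}
\sum\big(a_j^\ell-\re\alpha_j^\ell\big)\leqslant3\kappa\sum a_jb_j^2+\chi_\ell c_\ell .
\end{equation}
The left sides of \eqref{eq:loss1} and \eqref{eq:loss2} add up to $\rho^\ell+u^\ell-p_\ell(T)$. Comparing with \eqref{eq:gain} proves \eqref{eq:B}. This gives (i) and the inequality in (ii). The carousel gives equality at $d=1/8$.

It remains to prove the upper bound in the expansion. Let $\ell\equiv2\pmod4$ and let $k$ be odd. Put
$$
\sigma(x)=(-1)^{\lfloor kx\rfloor},\qquad B_0(x,y)=\sgn(y-x),\qquad B(x,y)=\sigma(x)B_0(x,y)\sigma(y).
$$
The eigenvalues of $B_0$ are $\pm i\beta_j$, with eigenfunctions $e^{\pm(2j-1)\pi ix}$. So $\Tr B^\ell=\Tr B_0^\ell=-c_\ell$. On each interval $[r/k,(r+1)/k]$, the function $B_0\sigma$ runs linearly between $1/k$ and $-1/k$. Hence $\delta:=\|B1\|_2^2=1/(3k^2)$ and $|B^21|=|B_0^2\sigma|\leqslant k^{-2}$.

Expand $\Tr(J+B)^\ell$. A word containing $J$ contributes the product of $\langle1,B^r1\rangle$ over its maximal cyclic runs $B^r$. This factor is $0$ for odd $r$, equals $-\delta$ for $r=2$, and is $O(\delta^2)$ for even $r\geqslant4$. Thus
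$$
p_3(J+B)=1-3\delta,\qquad p_\ell(J+B)=1-c_\ell-\ell\delta+O_\ell(\delta^2).
$$
Given a small $w$, we have $8d=1-3zw$. Choose the least odd $k$ with $\delta\leqslant zw$, so that $\delta=w+O(w^{3/2})$. Adding a transitive part of suitable measure $O(w^{3/2})$ in front and rescaling makes $p_3$ exactly $8d$. It changes $p_\ell$ by $O_\ell(w^{3/2})$. Together with \eqref{eq:B}, this completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmC}}
We use majorization to identify the limit of a sequence of counterexamples. We then cut the counterexamples into pieces whose leading eigenvalues are real. The arcs that run backwards between pieces turn out to create more long cycles than their triangles can compensate for.

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
Fix $d$, and hence $z$, $m$ and $w<z$. Suppose that there are lengths $\ell=\ell_n\to\infty$ with $\ell\not\equiv2\pmod4$, and kernels $T_n$ on $[0,1]$, such that
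\begin{equation}\label{eq:counter}
p_3(T_n)=mz^3+w^3,\qquad p_\ell(T_n)<mz^\ell+w^\ell .
\end{equation}
By Lemma \ref{lem:cont}(i) we may assume that $T_n\to T$ in operator norm, where $p_3(T)=mz^3+w^3$. Below, $n$ is large and $o(1)$ refers to $n\to\infty$. The positive constants $c,C$ may change from line to line, but do not depend on $n$.

\begin{fact}\label{f1}
The components of $T$ partition $[0,1]$ up to a null set. Exactly $m$ of them have spectral radius $z$. There is at most one other, and it has spectral radius $w$. If $w>0$, then $w$ is a simple eigenvalue of $T$. Moreover, there is $\varepsilon_1>0$ such that for each component $A$ and almost every $x\in A$,
$$
\int_AT(x,y)\,dy\geqslant\varepsilon_1\quad\text{and}\quad\int_AT(y,x)\,dy\geqslant\varepsilon_1 .
$$
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f1}]
Suppose that a component $A$ has spectral radius $\rho>z$. By Lemmas \ref{lem:basic}(i) and \ref{lem:cont}(ii), for some $\theta'<\rho$,
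$$
p_\ell(T_n)\geqslant p_\ell(T_n[A])\geqslant(\rho-o(1))^\ell-4\theta'^{\,\ell-2},
$$
contrary to \eqref{eq:counter}. So the real parts $a_j$ of the eigenvalues of $T$ lie in $[0,z]$ and have sum at most $1$. Hence they are weakly majorized by $(z,\ldots,z,w)$, with $m$ entries $z$. By Lemma \ref{lem:maj},
$$
mz^3+w^3=\sum(a_j^3-3a_jb_j^2)\leqslant\sum a_j^3\leqslant mz^3+w^3 .
$$
Equality holds throughout. So the eigenvalues with positive real part are exactly $m$ copies of $z$, together with $w$ if $w>0$. The statements about spectral radii now follow from Lemma \ref{lem:PF}. These eigenvalues add up to $1$. By Lemma \ref{lem:basic}(ii), the components cover $[0,1]$, and the positive eigenvalues of each $S=T[A]$ add up to $|A|$.

Let $\mathcal E$ be the span of the corresponding one or two eigenfunctions of $S$. The real part of the trace of $S$ on $\mathcal E$ is the squared norm of the projection of $1_A$ onto $\mathcal E$. It equals $|A|$, so $1_A\in\mathcal E$. Thus either $S1=\rho(S)1$, or $w>0$ and $(S-z)(S-w)1=0$. In the latter case, $(z+w)S1=S^21+zw\geqslant zw$. The same argument applies to $S^*$.
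\end{proof}

Call a component \emph{large} if its spectral radius is $z$. Cut the ordered list of components between every two consecutive components that are both large. This gives \emph{pieces} $V_1,\ldots,V_q$. Each piece contains exactly one large component, except possibly one piece that contains two. Put $U_j=V_1\cup\cdots\cup V_j$ and $U_0=\emptyset$.

Fix $0<\varepsilon<\varepsilon_1/2$ with $27\varepsilon\leqslant z^2$, and also $27\varepsilon\leqslant w^2$ if $w>0$. Call $x$ \emph{$j$-good} if
$$
\int_{U_j}T_n(x,y)\,dy\geqslant\varepsilon\quad\text{and}\quad\int_{[0,1]\setminus U_{j-1}}T_n(y,x)\,dy\geqslant\varepsilon .
$$
Let $Z$ be the set of points that are $j$-good for no $j$. Partition the other points into $V_1',\ldots,V_q'$ so that every point of $V_j'$ is $j$-good, and $V_j'$ contains all $j$-good points of $V_j$. By Fact \ref{f1}, $|V_j\triangle V_j'|\to0$. Hence $T_n[V_j']\to T[V_j]$ in norm, as operators on $L^2[0,1]$.

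For $1\leqslant j<q$, put $U_j'=V_1'\cup\cdots\cup V_j'$ and $D_j'=V_{j+1}'\cup\cdots\cup V_q'$. Let
$$
X=\max_{1\leqslant j<q}\int_{D_j'\times U_j'}T_n ,
$$
with $X=0$ if $q=1$. Then $X\to0$. Let $\Gamma\geqslant0$ be the contribution to $p_\ell(T_n)$ of the closed walks that avoid $Z$ and do not stay in a single $V_j'$.

\begin{fact}\label{f2}
We have $p_3(T_n)\leqslant\sum_jp_3(T_n[V_j'])+27\varepsilon|Z|+12qX$.
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f2}]
A triangle that avoids $Z$ and lies in no $V_j'$ has an arc from some $D_j'$ to $U_j'$. Such triangles contribute at most $12qX$.

Let $x\in Z$, and take the largest $j\geqslant0$ with $\int_{U_j}T_n(x,y)\,dy<\varepsilon$. Either $j=q$ or $x$ fails to be $(j+1)$-good, so also $\int_{[0,1]\setminus U_j}T_n(y,x)\,dy<\varepsilon$. A triangle $xyy'$ has $y\in U_j$, or $y'\notin U_j$, or an arc $yy'$ entering $U_j$ from outside. These cases contribute at most $4\varepsilon$, $4\varepsilon$ and $o(1)$, respectively. So the triangles meeting $Z$ contribute at most $3\cdot9\varepsilon|Z|$.
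\end{proof}

Consider the eigenvalues of all the kernels $T_n[V_j']$ together. By Lemma \ref{lem:cont}(ii), $m$ of them, say $\xi_1,\ldots,\xi_m$, tend to $z$. The others have modulus at most some constant $\theta$ with $w<\theta<z$.

Each $T_n[V_j']$ accounts for at most two of the $\xi_i$, and one of these is its spectral radius. Since non-real eigenvalues come in pairs, \emph{all the $\xi_i$ are real}. If $w>0$, there is also a real eigenvalue $\eta\to w$; if $w=0$, put $\eta=0$. Let $\alpha_j=a_j+ib_j$ denote the remaining eigenvalues, and put
$$
e=\sum_i\xi_i-mz,\qquad Q=\sum_i(\xi_i-z)^2,\qquad h=1-\sum_i\xi_i-\eta .
$$
These three quantities tend to $0$. We have $\eta-w=-(e+h)$, and $h\geqslant|Z|+\sum a_j$ by Lemma \ref{lem:basic}(ii).

\begin{fact}\label{f3}
We have $\Gamma<C\ell z^\ell X$, and $\xi_i\geqslant z-C(X+1/\ell)$ for all $i$.
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f3}]
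Note that $\sum\xi_i^3\leqslant mz^3+3z^2e+3Q$ and $\sum\re\alpha_j^3\leqslant h^3$. So Fact \ref{f2} gives
$$
0\leqslant3z^2e+3Q+(\eta^3-w^3)+h^3+27\varepsilon h+12qX .
$$
If $w>0$, then $\eta^3-w^3=-(3w^2+o(1))(e+h)$, and hence
$$
(3z^2-3w^2+o(1))e\geqslant w^2h-3Q-12qX .
$$
If $w=0$, then $e=-h$, and hence $z^2h\leqslant3Q+12qX$. In both cases,
\begin{equation}\label{eq:e}
e\geqslant ch-C(Q+X).
\end{equation}

By \eqref{eq:c1}, $\sum\re\alpha_j^\ell\geqslant-\ell\theta^{\ell-1}h$. This is the only place where $\ell\not\equiv2\pmod4$ is used. Thus
\begin{equation}\label{eq:pl}
p_\ell(T_n)\geqslant\sum_i\xi_i^\ell+\eta^\ell-\ell\theta^{\ell-1}h+\Gamma .
\end{equation}
By convexity, $\eta^\ell\geqslant w^\ell-\ell w^{\ell-1}(e+h)$. Also, for $t\geqslant-1$,
$$
(1+t)^\ell-1-\ell t\geqslant c\,\ell t^2\min\{\ell,1/|t|\}.
$$
This follows from Taylor's formula for $|t|\leqslant1/\ell$, and from convexity for other $t$. Taking $t=\xi_i/z-1\to0$, we get
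$$
\sum_i\xi_i^\ell\geqslant mz^\ell+\ell z^{\ell-1}(e+\omega_nQ)\quad\text{with }\omega_n\to\infty .
$$
Now \eqref{eq:counter}, \eqref{eq:pl} and \eqref{eq:e} yield
$$
0>\ell z^{\ell-1}\big((1-o(1))e-o(1)h+\omega_nQ\big)+\Gamma\geqslant\Gamma-C\ell z^{\ell-1}X .
$$
This is the first assertion.

From \eqref{eq:counter} and \eqref{eq:pl} we also get $\xi_i^\ell\leqslant(m+2)z^\ell$, so $\xi_i\leqslant z+C/\ell$. Let $\mu=\max\{0,z-\min_i\xi_i\}$. Then $e\leqslant-\mu+C/\ell$ and $Q=o(\mu+1/\ell)$. So \eqref{eq:e} gives $\mu\leqslant C(X+1/\ell)$.
\end{proof}

In particular, $X>0$. Choose $j$ attaining the maximum in the definition of $X$, and write $U'=U_j'$ and $D'=D_j'$. The last component $A$ of $V_j$ and the first component $A'$ of $V_{j+1}$ are both large. Reversing all arcs and the order of the pieces if necessary, we may assume that $A$ is the only large component of $V_j$. Let $\xi$ be the spectral radius of $T_n[V_j']$, which is one of the $\xi_i$. Let $\xi'$ be the spectral radius of $T_n[A'\cap V_{j+1}']$, so that $\xi'\to z$.

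\begin{fact}\label{f4}
There are a constant $s_0$ and sets $G\subseteq U'$, $G'\subseteq D'$ of measure at least $c$ such that, for all $s\geqslant s_0$,
$$
T_n[U']^s(x,x')\geqslant c\,\xi^s\quad(x\in U',\ x'\in G),\qquad
T_n[D']^s(y',y)\geqslant c\,\xi'^{\,s}\quad(y'\in G',\ y\in D').
$$
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f4}]
The kernel $T[V_j]$ has the dominant eigenvalue $z$. Its right and left eigenfunctions $\phi,\psi$ are nonnegative, and $\phi>0$ almost everywhere on $A$. As $A$ is the last component of $U_j$, the function $T\phi$ is positive almost everywhere on $U_j$.

Apply Lemma \ref{lem:cont}(ii) to $S_n=T_n[V_j']$. Count only the walks of length $s+3$ whose vertices, after the first two and before the last, lie in $V_j'$. This gives
$$
T_n[U']^{s+3}(x,x')\geqslant\xi^s\Big(\int_{U'}T_n(x,y)(T_n\phi_n)(y)\,dy\cdot\int\psi_n(y)T_n(y,x')\,dy-C\vartheta^s\Big).
$$
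Every $x\in U'$ satisfies $\int_{U_j}T_n(x,y)\,dy\geqslant\varepsilon$. Choose $\tau>0$ such that $T\phi\geqslant\tau$ on all of $U_j$ except a set of measure at most $\varepsilon/4$. Since $T_n\leqslant2$, $T_n\phi_n\to T\phi$ in $L^2$ and $|U'\triangle U_j|\to0$, the first integral is at least $\tau\varepsilon/2-o(1)$, uniformly in $x$.

For $x'\in V_j'$ the second integral equals $\xi\psi_n(x')$. As $\psi_n\to\psi\ne0$, it is at least $c$ on a set $G$ of measure at least $c$. The first inequality follows for all large $s$. The second is proved in the same way with all arcs reversed, using $A'$ and $A'\cap V_{j+1}'$ in place of $V_j$ and $V_j'$.
\end{proof}

We finish by bounding $\Gamma$ from below. Let $L$ be a large fixed integer, and put $k=\lceil\ell X\rceil$, so that $1\leqslant k=o(\ell)$. Consider closed walks made of $k$ rounds. Round $i$ consists of
\begin{itemize}
\item $s_i$ steps inside $U'$, ending in $G$;
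\item one step to $G'$;
\item $t_i$ steps inside $D'$;
\item one step back to $U'$.
\end{itemize}
Here $s_i\geqslant s_0$, $s_0\leqslant t_i<s_0+L$ and $\sum(s_i+t_i+2)=\ell$.

We have $\int_{G\times G'}T_n\geqslant2|G||G'|-X\geqslant c$ and $\int_{D'\times U'}T_n=X$. For large $n$, also $\xi'^{\,t_i}\geqslant\frac12\xi^{t_i+2}$. By Fact \ref{f4}, each choice of the $s_i$ and $t_i$ contributes at least $(c_1X)^k\xi^\ell$, where $c_1>0$ does not depend on $L$.

There are $L^k$ choices of the $t_i$. We may choose $s_1,\ldots,s_{k-1}$ freely in $[s_0,\ell/(2k)]$, and this determines $s_k\geqslant s_0$. So there are at least $(\ell/(3k))^{k-1}$ choices of the $s_i$. Different choices give different patterns of visits to $U'$ and $D'$. Each walk has $\ell$ possible starting positions, of which exactly $k$ begin a round, so rotation multiplies the total by $\ell/k$. Finally, $\xi^\ell\geqslant z^\ell\exp(-Ck)$ by Fact \ref{f3}. Altogether,
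$$
\Gamma\geqslant\Big(\frac{c_2L\ell X}{k}\Big)^kz^\ell ,
$$
where $c_2>0$ does not depend on $L$.

If $k\geqslant2$, then $\ell X/k\geqslant1/2$, and $(c_2L\ell X/k)^{k-1}\geqslant2^{k-1}\geqslant k$ provided $c_2L\geqslant4$. Hence $\Gamma\geqslant c_2L\ell Xz^\ell$, and this also holds for $k=1$. For large $L$ this contradicts Fact \ref{f3}, and the proof is complete.
\end{proof}

\section{Further discussions}
Theorem \ref{thmA} settles Conjecture \ref{conj2} in the negative. Our results do not settle Conjecture \ref{conj1} in full: for a fixed $\ell$, they do not cover all $d<1/32$. The bound $\ell_0$ in Theorem \ref{thmC} comes from compactness, and the proof is not uniform as $d$ approaches $0$ or one of the values $1/(8m^2)$.

\begin{pb}
Can $\ell_0$ in Theorem \ref{thmC} be chosen independently of $d$?
\end{pb}

For $\ell\equiv2\pmod4$ we have determined $F_\ell$ only at $d=1/8$, and to first order near it. The kernels at the end of the proof of Theorem \ref{thmB} are carousels of odd order $k$ in which every vertex is replaced by a transitive tournament. They have $d=(1-k^{-2})/8$, and the expansion used there gives $t(C_6)=\frac{17}{15}d^2-\frac1{30}d$.

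\begin{pb}
Is $F_6(d)=\frac{17}{15}d^2-\frac1{30}d$ whenever $d=(1-k^{-2})/8$ with $k\geqslant3$ odd?
\end{pb}

\end{document}
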